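\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{problem*}{Open problem}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calY}{\mathcal{Y}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\ins}{ins}
\DeclareMathOperator{\tp}{top}

\title{Centered colorings of graphs excluding a topological minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A vertex coloring is \emph{$p$-centered} when each connected subgraph that receives at most $p$ colors has a uniquely colored vertex. We show that for each fixed $t$, graphs with no subdivision of $K_t$ have $p$-centered colorings with $\Oh(p^{t-1})$ colors. This solves a problem of Hodor, La, Micek, and Rambaud, who proved the same bound for $K_t$-minor-free graphs. We also show that the exponent $t-1$ is optimal for all sufficiently large $t$.
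\end{abstract}

\maketitle

\section{Introduction}

Fix a positive integer $p$. A vertex coloring of a graph $G$ is \emph{$p$-centered} if each connected subgraph that receives at most $p$ colors has a vertex whose color is unique in that subgraph. We write $\chi_p(G)$ for the smallest number of colors in such a coloring. A graph is \emph{$K_t$-topological-minor-free} if it contains no subdivision of $K_t$. Our main result is the following.

\begin{thm}\label{thm:main}
For every integer $t\geq2$ there is a constant $c$ such that all $K_t$-topological-minor-free graphs $G$ and all positive integers $p$ satisfy
\[\chi_p(G)\leq c\cdot p^{t-1}.\]
\end{thm}

Hodor, La, Micek, and Rambaud~\cite{HLMR} proved this bound for $K_t$-minor-free graphs, and posed Theorem~\ref{thm:main} as an open problem. For topological minors, D\k{e}bski, Micek, Schr\"oder, and Felsner~\cite{DMSF} had obtained a polynomial bound of non-explicit degree. They also gave a lower bound of $\Omega(p^{t-2})$, using graphs of treewidth $t-2$. Our second result shows that for large $t$ the right exponent is $t-1$.

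\begin{thm}\label{thm:lower}
There is an integer $t_0$ such that for every fixed $t\geq t_0$, the maximum of $\chi_p(G)$ over $K_t$-topological-minor-free graphs $G$ is in
\[\Omega\big(p^{t-1}/\log^{t-2}p\big).\]
\end{thm}

Centered colorings originate in the work of Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO}, where they characterize classes of bounded expansion. Any $p$ color classes induce a graph of treedepth at most $p$, so the number of colors governs the cost of reducing problems such as subgraph isomorphism to bounded treedepth. Pilipczuk and Siebertz~\cite{PS} showed that polynomially many colors suffice in every proper minor-closed class. The growth rate in each such class is determined up to a factor $\Oh(p)$ in~\cite{HLMR2}. These proofs use decompositions and layerings. Graphs of bounded degree need only $\Oh(p)$ colors~\cite{DMSF}, and the proof of this is probabilistic. By the structure theorem of Grohe and Marx~\cite{GM}, graphs excluding a topological minor are assembled from pieces of these two kinds.

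As in~\cite{HLMR}, we follow Illingworth, Scott, and Wood~\cite{ISW} and build a partition whose quotient has treewidth at most $t-2$. Their argument contracts the parts already built. This is unavailable here, since contractions can create subdivisions. Our main new tool is a decomposition theorem, Lemma~\ref{lem:decomposition}, that replaces contraction. It provides sets, called columns, that behave like single vertices in the hitting argument. It also reconciles the layered coloring with the probabilistic one at a total cost of one factor of $p$. The proof uses the theory of Robertson and Seymour in the way it was applied to subdivisions by Dvo\v{r}\'ak~\cite{Dv} and by Liu and Thomas~\cite{LT}. In particular, the constant in Theorem~\ref{thm:main} depends on the graph minor structure theorem.

Our results leave a logarithmic gap, and do not settle the exponent for small~$t$.

\begin{problem*}
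Is the maximum of $\chi_p$ over $K_t$-topological-minor-free graphs in $\Theta(p^{t-1})$ for every $t\geq5$?
\end{problem*}

\section{Outline}

Theorem~\ref{thm:main} is trivial for $t=2$, so we fix $t\geq3$. The word \emph{bounded} means bounded by a function of $t$.

A set of vertices is \emph{connected} if it is nonempty and induces a connected subgraph. Components are treated as vertex sets. We write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$. A \emph{center} of a colored set is an element whose color is unique in that set. A \emph{$k$-fan} from $v$ to $X$ consists of $k$ paths from $v$ to $X-\{v\}$ that are disjoint apart from $v$. The \emph{torso} of $W$ in $G$ has vertex set $W$, with an edge for each pair joined in $G$ by a path with no inner vertex in $W$. A connected set that meets $W$ does so in a connected set of the torso. For a partition $\calP$ of $V(G)$, the quotient $G/\calP$ is obtained by identifying each part to a vertex. A \emph{layering} assigns integers to the vertices so that adjacent vertices differ by at most one.

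We use the following ordered form of a theorem of Pilipczuk and Siebertz.

\begin{thm}[{\cite{PS}, see \cite[Theorem~2]{HLMR}}]\label{thm:PS}
Let $Q$ be a graph with a vertex ordering in which the earlier neighbors of each vertex form a clique of size at most $w$. Then $Q$ has a coloring with $\binom{p+w}{w}$ colors such that the first vertex of each connected set with at most $p$ colors is a center.
\end{thm}

The next lemma extends~\cite[Lemma~3]{HLMR} to topological minors.

\begin{lemma}\label{lem:partition}
Every connected $K_t$-topological-minor-free graph $G$ has an ordered partition $\calP$ and a coloring $\rho$ with $\Oh(p)$ colors such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $G/\calP$ is a spanning subgraph of a graph in which the earlier neighbors of each part form a clique of size at most $t-2$;
\item if a connected set $F$ has at most $p$ colors, and $P$ is the first part meeting $F$, then $F\cap P$ has a center.
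\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $G$ is connected. Take $\calP$ and $\rho$ from Lemma~\ref{lem:partition}, and a coloring $\xi$ of $\calP$ from Theorem~\ref{thm:PS} with $w=t-2$. Give each $v\in P\in\calP$ the color $(\xi(P),\rho(v))$. This uses $\Oh(p^{t-1})$ colors. Let $F$ be a connected set with at most $p$ colors, and let $P$ be the first part meeting $F$. No other part meeting $F$ has the color $\xi(P)$. Hence a $\rho$-center of $F\cap P$ is a center of~$F$.
\end{proof}

The parts are built one at a time. Given a remaining component adjacent to $t-2$ parts, the next part must meet every connected subset adjacent to all of them. In a $K_t$-minor-free graph, only boundedly many such subsets can be pairwise disjoint. For us there is no such bound, and we obtain one only for subsets that contain a suitable \emph{marked} vertex. This leads to the following definition.

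A \emph{column decomposition} of a connected graph $G$ consists of a rooted tree $T$ and, for each node $x$,
\begin{itemize}
\item a connected set $D_x$;
\item disjoint sets $A_x$ and $W_x$ with $N(D_x)\subseteq A_x\subseteq N[D_x]$ and $W_x\subseteq D_x$;
\item a partition $\calY_x$ of $W_x$ into \emph{columns}, and a set $U_x\subseteq W_x$ of \emph{marked} vertices.
\end{itemize}
At the root we require $D_x=V(G)$. The sets $D_y$ of the children $y$ of $x$ are the components of $G[D_x-A_x-W_x]$. Let $J_x$ be the torso of $W_x$ in $G[D_x-A_x]$. The decomposition has \emph{width} at most $c$ if every node $x$ satisfies the following.
\begin{enumerate}[label=(c\arabic*)]
\item\label{c1} $|A_x|\leq c$ and $\tw(J_x/\calY_x)\leq c$.
\item\label{c2} For every $p$, there is a coloring $\varphi_x$ of $W_x$ with at most $cp$ colors such that for each connected set $F$ of $J_x$ with at most $p$ colors, $F\cap Y$ has a center for each column $Y$ meeting $F$. Moreover, if $F\cap U_x=\emptyset$, then $F$ has a center.
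\item\label{c3} Let $R\subseteq V(G)$ and $\calR\subseteq\calY_x$ with $|R|+|\calR|=t-2$. Consider the connected sets $F\subseteq D_x-A_x$ that avoid $R\cup\bigcup\calR$, meet $U_x$, are adjacent to each vertex of $R$, and are adjacent to $Y-R$ for each $Y\in\calR$. Some union of at most $c$ columns of $x$ meets all of them.
\end{enumerate}

\begin{lemma}\label{lem:decomposition}
Every connected $K_t$-topological-minor-free graph has a column decomposition of bounded width.
\end{lemma}

Section~\ref{sec:coloring} derives Lemma~\ref{lem:partition} from Lemma~\ref{lem:decomposition}, which is proved in Section~\ref{sec:construct}. The difficult nodes are those nearly embedded in a surface. There, columns lie on connected subsets of the surface and have boundedly many vertices in each layer.

If~\ref{c3} fails, we get many disjoint sets $F$. Large graphs $K_{3,N}$ do not embed in the surface, so these sets have at most two common \emph{sides}, where a side is a column, a vertex, or a stretch of a vortex. Suppose that $b$ elements of $R\cup\calR$ are sides on their own. We discard them, and use $b+2$ well-connected vertices as branch vertices instead. We then have to draw $K_{b+2}$ with access to at most $2-b$ stretches of vortices. This is possible in all three cases: $K_4$ is planar, $K_3$ is outerplanar, and $K_2$ is accessible from two sides.

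For~\ref{c2}, we distinguish two cases. If the well-connected vertices are spread over the surface, we can afford to mark all vertices, and we color by layers. Otherwise they lie in boundedly many layers, and we color the rest at random.

\section{Preliminaries}

A set of nodes of a rooted tree is \emph{closed} if it contains the lowest common ancestor of any two of its elements. Every set $X$ lies in a smallest closed set, its \emph{closure}, which has size at most $2|X|$. The next facts are standard. The first is the Helly property of subtrees, and for the second see~\cite[Section~3]{HLMR}.

\begin{lemma}\label{lem:helly}
Consider a rooted tree decomposition of a graph $G$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A family of connected sets either has $N$ members no two of which meet a common bag, or is met by a union of fewer than $N$ bags.
\item If $Z$ is the union of the bags of a closed set, then each component of $G-Z$ has its neighborhood in at most two of these bags.
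\end{enumerate}
\end{lemma}

We need the bounded-degree theorem of~\cite{DMSF} with some extra constraints.

\begin{lemma}\label{lem:random}
Let $B$ and $B'$ be graphs on the same vertex set, with maximum degrees at most $\Delta$ and $\Delta p$. There is a proper coloring of $B'$ with $\Oh_\Delta(p)$ colors in which every connected set of $B$ with at most $p$ colors has a center and has fewer than $2p$ vertices.
\end{lemma}

\begin{proof}
Color uniformly at random with $Kp$ colors. An edge of $B'$ is bad if it is monochromatic. A connected set of $B$ of size $m\leq2p$ is bad if it gets at most $m/2$ colors. In that case at least $m/2$ of its vertices repeat an earlier color, which has probability at most $2^m(2/K)^{m/2}$.

Give a bad event $E$ involving $m$ vertices the weight $x_E=2^m\Pr(E)$. A vertex lies in at most $\Delta^{2m}$ connected sets of size $m$. So for large $K$, the events involving a given vertex have total weight at most
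\[4\Delta/K+\sum_{m\geq1}\big(4\Delta^2\sqrt{2/K}\big)^m\leq\tfrac12.\]
Thus $x_E\prod(1-x_{E'})\geq x_E2^{-m}=\Pr(E)$, where $E'$ ranges over the events sharing a vertex with $E$. By the Lov\'asz Local Lemma, some coloring avoids all bad events. In it, connected sets of size $2p$ have more than $p$ colors, and smaller ones have centers.
\end{proof}

Given an integer $k$ and a family $\calS$ of vertex sets, a \emph{pocket} is a connected set $D$ with $|N(D)|<k$ that is disjoint from some member of $\calS$. The proof of the next lemma uses the technique of chips from~\cite{CLPPS}.

\begin{lemma}\label{lem:pockets}
Let $a=|\calS|k^24^k$. There is a set $W\subseteq V(G)$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item each component of $G-W$ lies in a pocket $D$ with $N(D)\subseteq W$;
\item if $|S|<k$, then the components of $G-S$ that are pockets contain at most $a$ vertices of $W$ in total;
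\item each component of $G-W$ has at most $a+k$ neighbors, and each vertex of $W$ that lies in a pocket has degree at most $a+k$ in the torso of $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{chip} is a maximal pocket. If a chip $D$ contains $v$ and avoids $X\in\calS$, then $N(D)$ is an important separator between $v$ and a new vertex adjacent to all of $X$. There are at most $4^k$ important separators of size at most $k$~\cite{CLL}. So each vertex lies in at most $|\calS|4^k$ chips.

Let $W$ consist of the neighbors of all chips and the vertices in no chip. Then (i) holds. For (ii), let $w\in W$ lie in a component $K$ of $G-S$ that is a pocket. Then $w\in N(D)$ for some chip $D$. If $D$ avoided $S$, we would have $D\cup\{w\}\subseteq K$, contrary to maximality. At most $k|\calS|4^k$ chips meet $S$, which proves (ii). In particular $|N[D]\cap W|\leq a+k$ for each chip $D$. Since $N(D)\subseteq W$, this gives (iii).
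\end{proof}

Let $K$ be a connected set, and let $R_1,\dots,R_{t-2}$ be disjoint sets outside $K$. A \emph{flower} is a connected set $F\subseteq K$ with a vertex $v$, its \emph{head}, such that for each $i$, either $v\in N(R_i)$ or $G[F]$ has a $3t$-fan from $v$ to $N(R_i)$.

\begin{lemma}\label{lem:flowers}
If $G$ is $K_t$-topological-minor-free and $1\leq|R_i|\leq a$ for all $i$, then there are no $t^2a^{3t}$ pairwise disjoint flowers.
\end{lemma}

\begin{proof}
Consider a flower $F$ with head $v$. The sets of ends of fans from $v$ in $G[F]$ are the independent sets of a matroid (a gammoid). So we can greedily choose one fan with three private ends in $N(R_i)$ for each $i$ with $v\notin N(R_i)$. Record a neighbor in $R_i$ of each of these three ends. If $v\in N(R_i)$, record a neighbor of $v$ in $R_i$ three times. By matroid augmentation, for each $e\in F-\{v\}$ there is a fan from $v$ that ends at $e$ and, by further paths, at all but at most one of the chosen ends.

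Among $t^2a^{3t}$ disjoint flowers, some $t^2$ have the same record. Take a shortest path in $G[K]$ between two of these, and adjust the two fans so that they continue this path to the heads $v$ and $v'$. At most two recorded entries are lost. So for each $i$, both fans still lead to a common recorded vertex $r_i\in R_i$. Joining each pair $r_i,r_j$ through a further flower with the same record gives a subdivision of $K_t$ with branch vertices $v,v',r_1,\dots,r_{t-2}$.
\end{proof}

\section{From column decompositions to centered colorings}\label{sec:coloring}

This section proves Lemma~\ref{lem:partition}. Fix a column decomposition of $G$ of bounded width $c$. For a connected set $K$, let $\tp(K)$ be the deepest node $x$ with $K\subseteq D_x$. If $K$ avoids $A_y$, then the definitions give the following.
\begin{enumerate}[label=(o\arabic*)]
\item\label{o1} If $K$ meets $W_y$, then $\tp(K)=y$ and $K\cap W_y$ is connected in $J_y$.
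\item\label{o2} Otherwise, $K$ has at most $c$ neighbors in $A_y\cup W_y$.
\end{enumerate}

The sets $A_x\cup W_x$ form a tree decomposition of $G$ indexed by $T$. We refine it. Replace each node $x$ by a tree decomposition of $J_x/\calY_x$ of width at most $c$, reading each bag as the union of $A_x$ and its columns. We call these the \emph{fine bags} of $x$. For a child $z$ of $x$, the set $N(D_z)\cap W_x$ is a clique of $J_x$. So some fine bag of $x$ contains $N(D_z)$, and we attach the tree of $z$ there. The lowest common ancestor of fine bags of $x$ and $y$ is then a fine bag of the lowest common ancestor of $x$ and $y$.

\subsection*{The partition}
We maintain that each component of the remaining graph is adjacent to at most $t-2$ parts. Let $C$ be such a component. If $C$ is adjacent to fewer than $t-2$ parts, the next part is any single vertex of $C$. Otherwise, let $P_1,\dots,P_{t-2}$ be the adjacent parts, and call a connected subset of $C$ \emph{full} if it is adjacent to all of them. We remove vertices from $C$ in five rounds, after which no component is full. The removed vertices form the next part. This preserves the invariant.

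Let $K$ be a full component of what is left of $C$, and let $X\subseteq V(T)$ be a closed set of bounded size. Suppose that
\begin{itemize}
\item[$(*)$] for each $y\in X$, boundedly many columns of $y$ together meet every full subset of $K-A_y$ that meets $U_y$.
\end{itemize}
To \emph{sweep} $X$ in $K$ takes two rounds. First, choose a fine bag of each $y\in X$, and a fine bag of $y$ containing each column from $(*)$. Take the closure, and let $Z$ be the union of the resulting bags. These are boundedly many fine bags of nodes in $X$. Remove $K\cap Z$.

Second, consider each full component $K'$ of $G[K-Z]$. By~\ref{o1}, it meets $W_y$ for at most one $y\in X$. If there is such a $y$, remove $K'\cap W_y$. By $(*)$, this set avoids $U_y$. After the sweep, every full component within $K$ avoids $A_y\cup W_y$ for all $y\in X$.

The five rounds are as follows.
\begin{description}
\item[Rounds 1 and 2] Sweep $\{\tp(C)\}$ in $C$.
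\item[Rounds 3 and 4] For each full component $K$, consider the flowers in $K$ with respect to the sets $R_i=N(K)\cap P_i$. Choose a closed set $X$ of bounded size such that $\bigcup_{y\in X}(A_y\cup W_y)$ meets them all. Sweep $X$ in $K$.
\item[Round 5] For each full component $K$, remove the set given by Lemma~\ref{lem:pockets} for $G[K]$, $k=3t$, and $\calS=\{N(P_i)\cap K\mid 1\leq i\leq t-2\}$.
\end{description}
A component $K$ treated in round 5 is not a flower. By Menger's theorem, each of its vertices lies in a pocket. So the set removed from $K$ has a torso of bounded degree in $G[K]$, and no full component remains.

To see that the rounds can be carried out, we need control over the earlier parts.

\begin{claim}\label{cl:boundary}
There is a constant $c_1$ with the following property. Let $P$ be a part, let $\hat C$ be a component remaining just after $P$ was built, and let $C\subseteq\hat C$ be connected. Then $N(C)\cap P$ is covered by at most $c_1$ vertices and at most $c_1$ columns of $\tp(C)$, and these columns avoid $\hat C$.
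\end{claim}

\begin{proof}
This is clear if $P$ is a single vertex. Otherwise, in each round, only vertices removed from the component containing $\hat C$ can be adjacent to $C$.

In the first round of a sweep, these neighbors lie in two of the chosen fine bags, by Lemma~\ref{lem:helly}(ii). Both bags avoid $\hat C$. By~\ref{o1} and~\ref{o2}, each contributes at most $c$ vertices and at most $c+1$ columns of $\tp(C)$. The second round of a sweep contributes at most $c$ vertices, by~\ref{o2}. Round 5 contributes boundedly many vertices, by Lemma~\ref{lem:pockets}(iii).
\end{proof}

Note that $c_1$ does not depend on the bounds on $|X|$ or in $(*)$, so the constants do not grow from one part to the next.

Consider rounds 1 and 2, and let $x=\tp(C)$. Fix a cover of each $N(C)\cap P_i$ as in Claim~\ref{cl:boundary}. A column in the cover for $P_i$ avoids $C$. It also avoids each $P_j$ built after $P_i$, since $P_j$ lies in the corresponding component $\hat C$. Given a full set, choose a neighbor $r_i\in P_i$ of it for each $i$. Put $r_i$ into $R$ if it is one of the covering vertices, and otherwise put its column into $\calR$. These columns are distinct, and each contains its $r_i$, which is not in $R$. There are at most $(2c_1)^{t-2}$ possible pairs $(R,\calR)$. Applying~\ref{c3} to all of them gives $(*)$.

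In rounds 3 and 4, the set $K$ avoids $A_x\cup W_x$. So $|R_i|\leq c_1+c$ by Claim~\ref{cl:boundary} and~\ref{o2}. Lemmas~\ref{lem:flowers} and~\ref{lem:helly}(i) provide $X$, and $(*)$ follows from~\ref{c3} with $\calR=\emptyset$.

Order $\calP$ by time of construction, and join each part to all parts adjacent to the component it was taken from. Any two of these earlier parts are themselves joined, because the components are nested. This proves (a).

\subsection*{The coloring}
Put $\varphi(v)=\varphi_y(v)$ if $v\in W_y$, and $\varphi(v)=0$ if there is no such $y$. For each set removed from a component in round 5, take a coloring $\psi$ of its torso from Lemma~\ref{lem:random}, and put $\rho(v)=(5,\psi(v))$. For all other vertices put
\[\rho(v)=(j,\iota(v),\varphi(v)),\]
where $j$ is the round in which $v$ is removed, and $j=0$ for parts chosen as single vertices. In the first round of a sweep, $\iota$ gives a private value to each vertex of $\bigcup_{y\in X}A_y$, and one private value to the rest of each column of the chosen bags. Elsewhere $\iota=0$. Thus $\rho$ uses $\Oh(p)$ colors.

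Let $F$ and $P$ be as in (b). We may assume that $P$ was built in five rounds. Let $j$ be the first round that removes a vertex of $F$. At that moment $F$ lies in one component. It suffices to find a center among the vertices of $F$ removed in this round.

If $j=5$, these vertices are connected in the torso, and Lemma~\ref{lem:random} applies. Otherwise, round $j$ belongs to the sweep of a set $X$. If $F$ meets some $A_y$ with $y\in X$, then $\iota$ provides a center. So assume that it does not. By~\ref{o1}, $F$ meets $W_y$ for exactly one $y\in X$, and $F\cap W_y$ is connected in $J_y$.

We claim that no $v\in F\cap W_y$ is removed in round 5 of this or any later part. After the current sweep, the component of $v$, if $v$ survives, is not full. From then on it avoids $A_y$, so its top node is $y$. Hence each later five-round step that treats this component begins by sweeping $y$. After that sweep, $v$ is again removed or in a component that is not full.

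Therefore $\rho$ records $\varphi_y$ on all of $F\cap W_y$, and~\ref{c2} applies to this set. If $j\in\{1,3\}$, take a center of $F\cap Y$, where $Y$ is a column of a chosen bag that meets $F$. If $j\in\{2,4\}$, then $F\cap W_y$ avoids $U_y$, and we take its center. This proves (b), and hence Lemma~\ref{lem:partition}.\qed

\section{Constructing column decompositions}\label{sec:construct}

\subsection{Tangles and surfaces}
We first state the results that we use from graph minor theory. A tangle of order $\theta$ in $G$ selects, for each set $S$ with $|S|<\theta$, a \emph{big} component of $G-S$, which shrinks as $S$ grows. A tangle in a subgraph induces one in the whole graph, whose big components contain those of the subgraph.

The \emph{rank} of a vertex set $X$ is the least $|S|$ such that $X$ avoids the big component of $G-S$, or $\theta$ if there is no such $S$. This is the rank function of a matroid~\cite[Section~12]{RS10}, whose independent sets are called \emph{free}. At most $|S|$ vertices of a free set lie outside the big component of $G-S$. Let $\calS$ consist of the $k$-subsets of a free set of size $2k$. Then the pockets are exactly the non-big components of the graphs $G-S$ with $|S|<k$. This is how we apply Lemma~\ref{lem:pockets} to a tangle.

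A tangle \emph{controls} a $K_h$-minor if each branch set meets the big component of $G-S$ whenever $|S|<h$.

\begin{thm}[{\cite[Lemma~3.2 and Theorem~3.4]{LT}}]\label{thm:clique}
Let $G$ be $K_t$-topological-minor-free, with a tangle of sufficiently large order that controls a $K_{2t^2}$-minor. There is a set $A_0$ of bounded size such that each vertex of $G-A_0$ lies in a non-big component of $G-A_0-S$ for some $S$ with $|S|<t$.
\end{thm}

Let $\Gamma$ be $2$-cell embedded in a surface $\Sigma$. Its \emph{atoms} are its vertices, edges, and faces. Its \emph{radial graph} joins each face to the incident vertices. A tangle of order $\theta$ in $\Gamma$ is \emph{respectful} if each radial cycle $C$ of length less than $2\theta$ bounds a closed disc $\ins(C)$ that forms the small side of the corresponding separation. For a closed radial walk $K$, let $\ins(K)$ be the union of $K$ and the discs of its cycles. The \emph{distance} $d(a,b)$ of distinct atoms is half the least length of such a walk with both atoms in $\ins(K)$, truncated at $\theta$. Here each atom is represented by the corresponding vertex or face of the radial graph. This is a metric~\cite{RS11}. An \emph{$r$-zone} around a vertex $z$ is an open disc containing $z$ and bounded by a cycle of $\Gamma$, such that all atoms in its closure are within distance $r$ of $z$.

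The following three results are also stated in~\cite[Theorem~9, Lemmas~10 and~11]{Dv}.
\begin{enumerate}[label=(m\arabic*)]
\item\label{m1} \cite[(9.2)]{RS14} If $2\leq r\leq\theta-3$, then some $(r+2)$-zone around $z$ contains all atoms at distance less than $r$ from $z$.
\item\label{m2} \cite[(7.10)]{RS12} If $\theta\geq4r+3$, then deleting everything in an $r$-zone leaves a graph with a respectful tangle of order $\theta-4r-2$. It induces the original tangle up to this order. Distances do not increase, and drop by at most $4r+2$.
\item\label{m3} \cite[(3.2)]{RS12} For all $\Sigma,m,\tau$ there is $\theta_0$ with the following property. Let the order be at least $\theta_0$. Take at most $m$ faces that are bounded by cycles and are pairwise at distance at least $\theta_0$. Take a free set on each cycle, with at most $\tau$ vertices in total. If a pairing of these vertices is realized by disjoint curves in $\Sigma$ that avoid the chosen faces, then it is realized by disjoint paths in $\Gamma$.
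\end{enumerate}

A \emph{vortex of depth $\delta$} is a graph with cyclically ordered \emph{boundary} vertices $u_1,\dots,u_\ell$ and no $\delta+1$ disjoint paths between two complementary intervals of the boundary. It has a path decomposition $(B_1,\dots,B_\ell)$ with $u_i\in B_i$, whose \emph{adhesion sets} $B_i\cap B_{i+1}$ have size at most $\delta$~\cite[(8.1)]{RS9}. We always fix one.

A \emph{near-embedding} of a graph $H$ writes $H$ as the union of $\Gamma$ and pairwise disjoint vortices, where $\Gamma$ is $2$-cell embedded and has a respectful tangle. Each vortex meets $\Gamma$ exactly in its boundary, which appears in order on its own face. The \emph{order} of the near-embedding is that of the tangle, and we give $H$ the induced tangle.

\begin{thm}[{Robertson and Seymour~\cite{RS16,RS17}, in the form of~\cite[Theorem~7]{Dv}}]\label{thm:structure}
For every $h$ there is $\kappa\geq1$ such that for every nondecreasing positive function $f$ there is $a$ with the following property. Let $G$ have a tangle of sufficiently large order that controls no $K_h$-minor. Then there are a set $A_0$ with $|A_0|\leq a$, an integer $\delta\leq a$, and a graph $H$ with a near-embedding of order at least $f(\delta)$, with at most $\kappa$ vortices of depth $\delta$, in a surface of Euler genus at most $\kappa$, such that:
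\begin{enumerate}[label=\textup{(\roman*)}]
\item $G-A_0$ is the union of the vortices and of subgraphs called \emph{cells}. Each cell contains at most three vertices of $\Gamma$, and shares only these with other cells and vortices. Two vertices of $\Gamma$ are adjacent exactly when they lie in a common cell, and then this cell has a path between them with no inner vertex in $\Gamma$.
\item If $S\subseteq V(H)$ and $|S|<f(\delta)$, then the big component of $H-S$ lies in the big component of $G-A_0-S$.
\end{enumerate}
\end{thm}

In the language of~\cite{Dv}, item (i) describes a maximal segregation, and item (ii) follows from the two tangles being conformal.

\subsection{Two lemmas on vortices}
Statements of the following kind appear in~\cite{Dv,LT}. We prove the forms that we need. In both lemmas, $H$ has a near-embedding of order $\theta$ with at most $n$ vortices of depth $\delta$.

\begin{lemma}\label{lem:extend}
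Let $S\subseteq V(\Gamma)$ with $(2n\delta+1)|S|<\theta$. There is a set $S^+$ of size at most $(2n\delta+1)|S|$ such that each vertex of $\Gamma$ in the big component of $H-S^+$ lies in the big component $B$ of $\Gamma-S$.
\end{lemma}

\begin{proof}
Consider a facial walk that meets $B$. Each of its maximal segments outside $B$ contains a vertex of $S$. No $s\in S$ lies in two segments. Otherwise a closed curve through $s$ and the face would have vertices of $B$ on both sides, and this curve bounds a disc.

Hence each vortex has at most $2|S|$ indices $i$ such that exactly one of $u_i,u_{i+1}$ is in $B$. Obtain $S^+$ by adding the corresponding adhesion sets to $S$. Then $H-S^+$ has no path from $B$ to $V(\Gamma)-B$, and its big component meets $B$.
\end{proof}

\begin{lemma}\label{lem:zone}
Let $z\in V(\Gamma)$ and $2\leq r\leq\theta-7$. Some $(r+6)$-zone $\Lambda$ around $z$ contains all vertices within distance $r$ of $z$, and has the following property. The part of $H$ in $\Lambda$, including the vortices in its faces, is a vortex of depth $2r+4+n\delta$ whose boundary consists of the vertices of the cycle bounding $\Lambda$.
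\end{lemma}

\begin{proof}
Let $X\subseteq\Sigma$ be the union of the vertices within distance $r$ of $z$ and their incident edges and faces. It is open. It is connected, as the sets $\ins(K)$ are. All atoms in its closure are within distance $r+3$ of $z$, so by~\ref{m1} this closure lies in an $(r+6)$-zone. Within that disc, the outer boundary of the closure of $X$ is a cycle $O$ of $\Gamma$. Let $\Lambda$ be the open disc that $O$ bounds there.

Each $u\in V(O)$ shares a face in $X$ with a vertex $v$ such that $v,z\in\ins(K_u)$ for a closed radial walk $K_u$ of length at most $2r$. Let $L_u$ be the union of $K_u$ and the two-edge radial path from $u$ to $v$. No vertex of $O$ lies in $\ins(K_u)$, so $L_u$ is connected.

Any two sets $L_u,L_{u'}$ intersect. Otherwise $L_u$ would avoid $\ins(K_{u'})$, and $L_{u'}$ would avoid $\ins(K_u)$. The connected sets $\ins(K_u)$ and $\ins(K_{u'})$ would then be disjoint, although both contain $z$.

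So any two vertices of $O$ are joined by a radial path across $\Lambda$ with at most $2r+4$ vertices of $\Gamma$. A path between its two sides must use one of these vertices or cross within an old vortex. The radial path visits each face at most once, so at most $\delta$ disjoint paths cross within each old vortex.
\end{proof}

\subsection{Reduction to one node}

\begin{lemma}\label{lem:local}
There are bounded $\theta$ and $c$ such that for every $K_t$-topological-minor-free graph $G$ and every $S_0\subseteq V(G)$ with $|S_0|\leq3\theta$, the following holds. There are disjoint sets $A\supseteq S_0$ and $W$, a partition $\calY$ of $W$, and $U\subseteq W$ that satisfy \textup{\ref{c1}--\ref{c3}} with $D_x=V(G)$. Moreover, each component of $G-A-W$ has fewer than $3\theta$ neighbors.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:decomposition}]
Start with $V(G)$ at the root. Given $D_x$ with $|N(D_x)|<3\theta$, apply Lemma~\ref{lem:local} to $G[N[D_x]]$, with $S_0$ consisting of $N(D_x)$ and one vertex of $D_x$. Recurse on the remaining components, which are smaller than $D_x$.
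\end{proof}

The rest of this section proves Lemma~\ref{lem:local}. We choose $\theta$ after all the constants below, none of which depends on it, and then choose $c$. Suppose that for some $S$ with $|S|<\theta$, each component of $G-S$ has at most $2\theta$ vertices of $S_0$. Then $A=S\cup S_0$ and $W=\emptyset$ work. Otherwise, the components with more than $2\theta$ vertices of $S_0$ define a tangle of order $\theta$, since any three of them intersect.

It now suffices to find $A_0,W,\calY,U$ satisfying~\ref{c1}--\ref{c3} such that each component of $G-A_0-W$ has boundedly many neighbors and avoids some big component. Indeed, each such component has fewer than $\theta$ vertices of $S_0$. We then put $A=A_0\cup S_0$ and delete $S_0$ from $W$, $U$, and the columns. This preserves~\ref{c1}--\ref{c3} with a larger $c$, and each component has fewer than $2\theta$ neighbors.

If the tangle controls a $K_{2t^2}$-minor, take $A_0$ from Theorem~\ref{thm:clique}. Apply Lemma~\ref{lem:pockets} to the tangle of $G-A_0$ with $k=t$. Every vertex lies in a pocket, so the torso of $W$ has bounded degree. Make $W$ a single column and put $U=\emptyset$. Then~\ref{c2} follows from Lemma~\ref{lem:random}, and the other requirements are immediate.

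Otherwise, we use Theorem~\ref{thm:structure} with $h=2t^2$. Put
\[\mu=2t^2,\qquad\tau=\mu t^2,\qquad m=(t+\kappa)(\tau+6).\]
Let $\theta_0$ satisfy~\ref{m3} for $m$, $\tau$, and all surfaces of Euler genus at most $\kappa$. Define
\begin{gather*}
r_0=2,\qquad r_{i+1}=\theta_0+(m+1)(4r_i+26),\qquad r^*=r_m+6,\\
\delta'=2r^*+\kappa\delta,\qquad k=10m\delta'(\tau+r^*),\qquad f(\delta)=3k+r_{m+1}.
\end{gather*}
For this function $f$, the theorem gives $A_0$, $\delta$, $H$, and $\Gamma\subseteq\Sigma$. We discard the components of $H$ that avoid $\Gamma$. We may assume that there is a vortex, by adding a one-vertex vortex if necessary. Write $\beta(S)$ for the big component of $H-S$.

Let $W$ be given by Lemma~\ref{lem:pockets} for $k$ and the tangle of $H$. Then
\begin{equation}\label{eq:few}
\text{$|W-\beta(S)|$ is bounded whenever $|S|<k$.}
\end{equation}
By Theorem~\ref{thm:structure}(i), $W$ has the same torso $J$ in $H$ and in $G-A_0$. A component of $G-A_0-W$ that meets $H$ does so in a component of $H-W$, and has the same neighbors in $W$. Any other component is separated from $H$ by at most three vertices of $\Gamma$. So by Lemma~\ref{lem:pockets} and Theorem~\ref{thm:structure}(ii), all these components are as required.

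Call a vertex of $H$ \emph{heavy} if it lies in no pocket. Heavy vertices belong to $W$, and all other vertices of $W$ have bounded degree in $J$. Choose a boundary vertex in each vortex as its \emph{anchor}. The \emph{site} of $v\in V(H)$ is $v$ itself if $v\in V(\Gamma)$, and otherwise the anchor of its vortex. If the sites of all heavy vertices lie within distance $r^*$ of some set of at most $m$ vertices, let $U$ be the set of heavy vertices. Otherwise let $U=W$.

\subsection{The columns}
We build an auxiliary graph $\Pi$. In each vortex face, draw a cycle of new \emph{rim nodes} $u_1^*,\dots,u_\ell^*$, with edges $u_iu_i^*$. Call the components of $\Gamma-W$ \emph{pieces}. For each piece, keep a spanning tree and one edge to each neighbor, and delete all other edges incident with the piece. Call the resulting drawing $\Gamma_0$.

Put a node in each face of $\Gamma_0$, and join it to the rim nodes and vertices of $W$ on that face. Contract each piece to a \emph{dummy}. Finally, identify the face nodes inside the rim cycles to a single node $o$. The result is $\Pi$, and it has bounded Euler genus.

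Consecutive neighbors of a dummy share a face node, so $\Pi$ stays connected when the dummies are deleted. Let $\lambda$ be the graph distance from $o$ after this deletion. A dummy has boundedly many neighbors in $W$, and its other neighbors are rim nodes. Hence $\lambda$ varies by a bounded amount on its neighborhood. Extend $\lambda$ to all vertices of a piece by the value of one such neighbor, and put $\lambda=1$ on $W-V(\Gamma)$. We call two objects \emph{close} if their values of $\lambda$ differ by a bounded amount.

\begin{claim}\label{cl:close}
The following are close: the ends of an edge of $J$; a face node and any vertex on its face; two vertices $u,v$ of $\Gamma$ with $d(u,v)\leq r^*$.
\end{claim}

\begin{proof}
Adjacent vertices of $H$ that lie in $W$ are close. A component of $H-W$ that avoids the vortices is a single piece, so its neighbors are close. If a component meets a vortex, each of its neighbors lies in a vortex or is adjacent to a dummy with a rim neighbor, and so is close to $o$. This proves the first statement.

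For the second, if the vertex lies in a piece, follow the facial walk until it leaves the piece. It follows that any two vertices on a common face of $\Gamma$ are close.

For the third, let $u,v\in\ins(K)$, where $K$ has length at most $2r^*$. The vertices of $\Gamma$ on $K$ form a set $S$ and are pairwise close. If $u\notin S$, then its component in $\Gamma-S$ is not big. By Lemma~\ref{lem:extend} and~\eqref{eq:few}, this component has boundedly many vertices of $W$. As $\lambda$ is constant on pieces, a path from $u$ to $S$ through this component shows that $u$ is close to $S$. The same holds for $v$.
\end{proof}

Dujmovi\'c, Joret, Micek, Morin, Ueckerdt, and Wood~\cite{DJMMUW} proved the following. For each breadth-first layering of a connected graph of Euler genus $g$, there is a partition into connected parts with at most $\max(2g,1)$ vertices in each layer, whose quotient has treewidth at most~$9$.

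Apply this with root $o$, after subdividing each edge at a dummy $L=|V(\Pi)|$ times. The layering agrees with $\lambda$ on the original nodes other than dummies, and each subdivided edge has an inner node in layer $L$. So a part contains boundedly many whole subdivided edges. Restrict the partition to $V(\Pi)$. The new quotient is a minor of the old one. Each part has boundedly many dummies and rim nodes. Deleting these and $o$ leaves boundedly many components, which we call \emph{spines}.

The columns are the nonempty intersections of $W$ with spines, and the singletons in $W-V(\Gamma)$. The spines are disjoint connected graphs drawn in $\Sigma$ without crossing $\Gamma_0$. Each has boundedly many nodes with any given value of $\lambda$.

\begin{proof}[Proof of \textup{\ref{c1}}]
For $v\in V(H)$, let $\pi(v)$ consist of the rim nodes whose bags contain $v$ and, if $v\in V(\Gamma)$, the node of $\Pi$ representing $v$. For $w\in W$, let $\pi^+(w)$ be the union of $\pi(w)$ and all $\pi(v)$ with $v$ in a component of $H-W$ adjacent to $w$. The sets $\pi^+(w)$ are connected. If $ww'\in E(J)$, then $\pi^+(w)$ and $\pi^+(w')$ intersect or are adjacent.

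Each dummy lies in boundedly many of these sets. So does each rim node $u_i^*$. Indeed, let $S$ consist of $u_i$ and the two adhesion sets of $B_i$. Then $B_i$ avoids $\beta(S)$, so $|B_i\cap W|$ is bounded by~\eqref{eq:few}. A component of $H-W$ that meets $B_i$ either meets $S$ or has all its neighbors in $B_i$.

Thus each part of $\Pi$ meets $\bigcup_{w\in Y}\pi^+(w)$ for boundedly many columns $Y$. Replacing each part by these columns in a tree decomposition of the quotient gives a tree decomposition of $J/\calY$ of bounded width.
\end{proof}

\begin{proof}[Proof of \textup{\ref{c2}}]
By Claim~\ref{cl:close}, grouping consecutive values of $\lambda$ gives a layering of $J$ in which each column has boundedly many vertices in each layer. Number the vertices within each such intersection.

If $U=W$, color each vertex by its number and its layer modulo $p+1$, as in~\cite{HLMR}. A connected set with at most $p$ colors meets at most $p$ consecutive layers. So its intersection with any column is colored injectively.

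Otherwise, $U$ is the set of heavy vertices, and by Claim~\ref{cl:close} it lies in at most $a$ layers for some bounded $a\geq1$. Color each vertex of $U$ by its number and its layer. Color $J-U$ with new colors by Lemma~\ref{lem:random}, where $B'$ joins vertices of a common column whose layers differ by at most $5ap$. Let $F$ be connected with at most $p$ colors. Each component of $J[F-U]$ has a center and fewer than $2p$ vertices. So $F$ meets at most $5ap$ layers, and again its intersection with any column is colored injectively.
\end{proof}

\subsection{The hitting property}
It remains to prove~\ref{c3}. Fix $R$ and $\calR$, and call their elements \emph{roots}. Apply Lemma~\ref{lem:helly}(i) in $J/\calY$. Either~\ref{c3} holds, or there are sets $F_1,\dots,F_N$ as in~\ref{c3} whose intersections with $W$ are pairwise disjoint and nonadjacent in $J$. Here $N$ is a sufficiently large constant. We assume the latter and find a subdivision of $K_t$. We repeatedly pass to large subfamilies without changing notation.

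For each $Y\in\calR$, choose a neighbor $y_j\in Y-R$ of each $F_j$. We may assume that these are all equal or all distinct. If they are equal, replace the root $Y$ by this vertex. Each vertex root lies in $A_0\cup W$, since any other vertex is adjacent to at most one $F_j$.

Let $H_0$ be $H$ without the edges of $\Gamma$ deleted in forming $\Gamma_0$. Let $M_j$ consist of $F_j\cap W$ and all components of $H-W$ adjacent to it. We call the sets $M_j$ \emph{members}. They are disjoint and connected in $H_0$, and each contains a marked vertex. Each $M_j$ is adjacent in $H_0$ to every vertex root in $W$, and to the chosen vertex $y_j$ of every column root. By~\eqref{eq:few},
\begin{equation}\label{eq:members}
\text{if $|S|<k$, then all but boundedly many members lie in $\beta(S)$.}
\end{equation}
A \emph{port} of $a\in A_0$ is a vertex of $H$ joined to $a$ by an edge, or by a path whose inner vertices lie in one cell and outside $\Gamma$. Each member contains a port of each root in $A_0$.

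\subsubsection*{Step 1: new vortices}
Consider the following sets, of which there are at most $t+\kappa$: the sites of the heavy vertices; for each root in $A_0$, the sites of its ports; and each anchor as a singleton. Start with $Z=\emptyset$ and $i=m$. While one of these sets has fewer than $\tau+6$ elements in $Z$ and has an element at distance more than $r_i$ from $Z$, add this element to $Z$ and decrease $i$ by one.

This stops after at most $m$ steps. The vertices of $Z$ are then pairwise at distance more than $r_{i+1}$. Call one of our sets \emph{spread} if it has at least $\tau+6$ elements in $Z$. All other sets lie within distance $r_i$ of $Z$. We also apply the word spread to the corresponding root, or to the heavy vertices. Spread roots play the role of the major apex vertices of~\cite{DT}.

Apply Lemma~\ref{lem:zone} with $r=r_i$ around each vertex of $Z$. The zones have disjoint closures, and contain all old vortex faces. Delete their contents from $\Gamma$ one at a time. By~\ref{m2}, we obtain a second near-embedding of $H$, with embedded graph $\Gamma'$. It has order at least $3k+\theta_0$, induces the same big components, and has at most $m$ \emph{new vortices} of depth $\delta'$. Their faces are pairwise at distance at least $\theta_0$.

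By~\eqref{eq:members}, each bag of a new vortex meets boundedly many members. We may assume that it meets at most one. To see this, add to $\Gamma'$ a node for each member and each maximal interval of bags that it meets. Join this node to the boundary vertices of the member in that interval, and to the nodes of overlapping intervals. The result consists of $\Gamma'$ and boundedly many vortices with bags of bounded size, so its clique minors have bounded size~\cite{JW}. Members that pairwise share bags form a clique minor in it. Ramsey's theorem now gives the required subfamily.

\subsubsection*{Step 2: at most two sides}
For each vertex root in $W$, choose an edge of $H_0$ to each member. We may assume that these edges all lie in $\Gamma'$, or all lie in a new vortex. The roots now fall into three kinds.
\begin{itemize}
\item \emph{Surface roots} are the columns, and the vertices whose chosen edges lie in $\Gamma'$. Let $b$ be their number.
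\item \emph{Spread roots} were defined in Step 1.
\item \emph{Hubs} are the remaining roots. For each $j$, a hub has a port or an $H$-neighbor $q_j\in M_j$ in a new vortex.
\end{itemize}
If the heavy vertices are not spread, then $U$ is the set of heavy vertices. In this case each $M_j$ contains a heavy vertex, which lies in a new vortex and outside $\Gamma'$. We treat these vertices as one more sequence $(q_j)$.

The \emph{position} of $q_j$ is the index of a fixed bag containing it. Different members have different positions. By Ramsey's theorem, we may assume that each sequence stays in one vortex. We may also assume that for any two sequences $(q_j)$ and $(q'_j)$ in one vortex, possibly equal, the order of the positions of $q_j$ and $q'_\ell$ with $j\neq\ell$ depends only on whether $j<\ell$.

Drop the first and the last member. Two sequences in one vortex now either span disjoint intervals or are \emph{interleaved}, meaning that the pairs $\{q_j,q'_j\}$ follow one another in increasing or decreasing order of $j$. Interleaving is an equivalence relation, and its classes span disjoint intervals. Let $s$ be the number of classes.

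\begin{claim}\label{cl:sides}
$b+s\leq2$.
\end{claim}

\begin{proof}
Draw $\Gamma'\cap H_0$ in $\Sigma$, and draw a rim cycle in each emptied zone as before. The \emph{shadow} of a member consists of its vertices in $\Gamma'$ and the new rim nodes whose bags it meets. Shadows are connected and pairwise disjoint. For each class and each surface root, we find a connected \emph{side} adjacent to all shadows.

For a class, add a node inside the rim cycle and join it to the rim nodes of its interval. A surface root that is a vertex is its own side.

For a column, take its spine. By Claim~\ref{cl:close}, the vertices and faces of $\Gamma_0$ that meet closed zones take boundedly many values of $\lambda$. Delete from the spine all nodes with one of these values, or with the value of a vertex root. This deletes boundedly many nodes and leaves boundedly many components. The vertices $y_j$ are distinct, so we may assume that they all lie in one component. This component is the side.

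The sides and shadows are pairwise disjoint and drawn without crossings. Three sides would give a $K_{3,N}$-minor in $\Sigma$, which is impossible for $N\geq2\kappa+3$.
\end{proof}

\subsubsection*{Step 3: leaving the vortices}
A \emph{leg} is a path in a new vortex whose last vertex, its \emph{foot}, is its only vertex in $\Gamma'$. Split the members into $\tau$ large consecutive \emph{blocks}. For a class and a block, let $I$ be the interval spanned by the corresponding positions. Let $S_I$ be the union of the two adhesion sets at the ends of $I$, and let $V_I$ be the union of the bags of $I$ minus $S_I$. The intervals are pairwise disjoint, and hence so are the sets $V_I$. A path from $V_I$ that avoids $S_I$ stays in $V_I$ until it first meets $\Gamma'$, which it does at a boundary vertex indexed by $I$.

\begin{claim}\label{cl:legs}
For each hub of the class, the feet of the legs in $V_I$ that start at one of its vertices $q_j$ have rank at least $\tau$ in $\Gamma'$. Each heavy vertex $v\in V_I-V(\Gamma')$ has a fan of legs in $V_I$ whose feet have rank at least $\tau$. The latter also holds when $V_I$ is a whole new vortex and $S_I=\emptyset$.
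\end{claim}

\begin{proof}
By Lemma~\ref{lem:extend}, a set of rank less than $\tau$ in $\Gamma'$ avoids $\beta(S^+)$ for some $S^+$ with $|S^+|\leq3m\delta'\tau$. If this holds for the first set of feet, then no $q_j$ of the block lies in $\beta(S^+\cup S_I)$. This contradicts~\eqref{eq:members}.

For the second statement we argue as in~\cite[Lemma~13]{Dv}. Let $Q$ be a free set of $\Gamma'$ of size $2k$. As $v$ is heavy, Menger's theorem gives a $k$-fan from $v$ to $Q$ in $H$. At least $k-2\delta'$ of its paths avoid $S_I$, and their initial segments are legs. Suppose that their feet avoid $\beta(S^+)$. Then each of these paths meets $S^+-\{v\}$ or ends in $Q-\beta(S^+)$. So $k-2\delta'\leq2|S^+|$, contrary to the choice of $k$.
\end{proof}

\subsubsection*{Step 4: linking}
Let $\mu K_t$ be $K_t$ with each edge repeated $\mu$ times. Label its vertices by the $t-2-b$ hubs and spread roots, and leave $b+2$ vertices \emph{blank}. Split each labeled vertex into leaves, one for each incident edge.

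The resulting graph can be drawn in a rectangle so that the leaves of hubs in the first class lie on the top side, those in the second class lie on the bottom side, and those of spread roots lie in the interior. If $s\geq1$, the blank vertices can be put on the top side too. Indeed, Claim~\ref{cl:sides} leaves three cases.
\begin{itemize}
\item If $s=0$, there are at most four blank vertices, and the graph is planar.
\item If $s=1$, there are at most three. Put them on the top side, and draw the edges between them as nested arcs.
\item If $s=2$, there are two. Put them on the top side. Draw their edges to the bottom side to the left of the left one and to the right of the right one.
\end{itemize}
All other pendant edges are short arcs next to their blank end, and edges between two leaves are drawn off to one side. If the heavy vertices are not spread, then $s\geq1$, and we take their class to be the first. If they are spread, we push the blank vertices into the interior.

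Place the rectangle in $\Sigma$ so that its top and bottom sides, when used, are the arcs of zone boundaries spanned by the classes. Keep it otherwise disjoint from these at most two closed zones, and let its interior contain all other closed zones. This is possible because a surface with holes is connected.

Assign the leaves and blank vertices on the top and bottom sides to distinct blocks, in the order in which they appear. For such a blank vertex, choose a heavy vertex of its block in $V_I$. Assign each interior leaf a private zone in the rectangle containing a port of its root. Assign each interior blank vertex a private zone containing a heavy vertex. There are enough zones, as each spread set has $\tau+6$ elements in $Z$. A homeomorphism of the rectangle moves all these points to their assigned places.

Choose one leg for each leaf, and a fan of $\mu(t-1)$ legs for each blank vertex. For a leaf of a spread root, any leg from its port will do, since $H$ is connected and a single vertex of $\Gamma'$ is free. For the others, Claim~\ref{cl:legs} lets us choose greedily so that the feet on each zone form a free set. The drawing yields disjoint curves pairing the feet. By~\ref{m3}, disjoint paths of $\Gamma'$ realize the same pairing.

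\subsubsection*{Step 5: returning to $G$}
Our branch vertices are the hubs, the spread roots, and the $b+2$ chosen heavy vertices. They are distinct, since each chosen heavy vertex lies in a member or in a zone that carries no class. For each edge $e$ of $\mu K_t$, its two legs and its path in $\Gamma'$ form a path of $H$. Its \emph{core} is this path without any heavy branch vertices at its ends. The cores are pairwise disjoint.

Extend each path to its two branch vertices through the chosen edges or port paths, and replace each edge of $\Gamma$ by a path in a cell. This gives a walk $P_e$ in $G$. Two walks can share a non-branch vertex only in a cell that both use. A cell used by $P_e$ has a vertex of $\Gamma$ in the core of $P_e$. It has two unless it is used for the first or last step of $P_e$. So each cell is used by at most three walks, and of any two of them, one uses it for its first or last step. Hence at most $4\mu\binom t2$ pairs of walks share a cell. Also, each branch vertex lies in at most one core.

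For each pair of branch vertices, choose one of its $\mu$ walks independently and uniformly. The probability that two chosen walks share a cell, or that a chosen core contains a branch vertex, is at most
\[\frac{4\mu\binom t2}{\mu^2}+\frac t\mu<1.\]
So $G$ contains a subdivision of $K_t$. This contradiction proves~\ref{c3} and completes the proof of Lemma~\ref{lem:local}.\qed

\section{The lower bound}

We insert expanders into the bounded-treewidth constructions of~\cite{GKRSS,DMSF}. The use of identically colored copies to duplicate colors follows~\cite{DMSF}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\varepsilon=1/100$. Random regular graphs show that there is a constant $\Delta$ such that for every large $p$, some $p$-vertex graph $B$ of maximum degree at most $\Delta$ has an edge between any two disjoint sets of size at least $\varepsilon p$. Let $t\geq t_0=\Delta+4$, let $p$ be large, and put
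\[b=\lfloor p/(40t\log_2p)\rfloor,\qquad d=tb.\]

Start with one \emph{terminal} of depth $0$. For $j=1,\dots,b^{t-2}$ and each terminal $q$ of depth $j-1$, add $M$ copies of $B$, all of whose vertices are adjacent to $q$. Here $M$ is sufficiently large. Attach a new terminal $q_v$ of depth $j$ to each vertex $v$ of these copies. For $1\leq i\leq t-3$, join $q_v$ to its ancestor of depth $b^i\lfloor(j-1)/b^i\rfloor$. Call the resulting graph $G$. A \emph{unit} is a copy of $B$ together with its terminals $q_v$.

Let $D_q$ consist of a terminal $q$ and everything built below it. Then $|N(D_q)|\leq t-2$, as its neighbors are one nonterminal and at most $t-3$ ancestors. Nonterminals have degree at most $t-2$, so all branch vertices of a subdivision of $K_t$ would be terminals. A deepest one, say $q$, would have a $(t-1)$-fan to $N(D_q)$. Hence $G$ is $K_t$-topological-minor-free.

Suppose that $G$ has a $p$-centered coloring with at most $\varepsilon pb^{t-2}$ colors. Working from the bottom up, keep only two units directly below each terminal, chosen so that they are colored identically together with everything kept below them. This is possible for large $M$. Let $C(q)$ be the set of colors of the vertices other than $q$ within distance $d$ of $q$ in $G[D_q]$. Each color in $C(q)$ is reached by two identically colored paths of length at most $d$ that meet only in $q$.

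\begin{claim}\label{cl:unit}
Each unit has a terminal $q$ such that more than $\varepsilon p$ colors of the unit lie outside $C(q)$.
\end{claim}

We first note two properties of $B$. First, each $X\subseteq V(B)$ with $|X|\geq5\varepsilon p$ has a subset $K$ with $|X-K|<\varepsilon p$ that induces a graph of diameter at most $3\log_2p$. Indeed, take a maximal $Z\subseteq X$ with $|Z|\leq2\varepsilon p$ and $|N(Z)\cap X|\leq|Z|$. Then $|X-N[Z]|\geq\varepsilon p$, so $|Z|<\varepsilon p$. In $K=X-Z$, balls double in size until they exceed $\varepsilon p$ vertices, and two such balls intersect or are adjacent.

Second, a set of at most $\varepsilon p$ colors covers fewer than $6\varepsilon p$ vertices of a copy of $B$. Otherwise the covered vertices induce a graph with a unique component of size at least $\varepsilon p$, and this remains true after any $\lfloor\varepsilon p\rfloor$ deletions. Repeatedly deleting a center of this component would exhaust its colors.

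Now suppose that the claim fails for some unit. For each nonterminal $v$ of the unit, the two properties give a set $K_v$ of diameter at most $3\log_2p$ that misses fewer than $7\varepsilon p$ vertices of $B$ and has all its colors in $C(q_v)$.

Classify the vertices $v$ by the color of $q_v$. Split each class into \emph{groups} of size two or three, leaving classes of size one as singleton groups. There are at least $p/3$ groups. Choose a representative of each. The group represented by $u$ \emph{serves} a group $g$ if $g\subseteq K_u$ and, in case $g=\{v\}$, the color of $q_v$ lies in $C(q_u)$. Each group fails to serve at most $8\varepsilon p$ groups. So two distinct groups $g,g'$, with representatives $u,u'$, serve each other.

Take $w\in K_u\cap K_{u'}$. Join $w$ by shortest paths to the vertices of $g'$ within $K_u$, and to those of $g$ within $K_{u'}$. Add the terminals $q_v$ for $v\in g\cup g'$. We get a connected set of at most $20\log_2p$ vertices that contains $q_u$ and $q_{u'}$. Every color that is unique in it lies in $C(q_u)\cup C(q_{u'})$. For each such color, add the two identically colored paths that reach it. The resulting connected set has no center, and has at most $20(d+1)\log_2p\leq p$ colors. This contradiction proves Claim~\ref{cl:unit}.

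Starting at the root, choose terminals $q_1,\dots,q_{b^{t-2}}$ by Claim~\ref{cl:unit}, each in a unit directly below the previous one. Consecutive terminals are within distance two. If $b^\ell$ divides $i$, where $1\leq\ell\leq t-3$, then $q_i$ is adjacent to the next $b^\ell$ chosen terminals. So from $q_i$ we reach any later terminal inside $D_{q_i}$ with at most $b$ steps of each size $1,b,\dots,b^{t-3}$, a total length of at most $(t-1)b$. Hence for $i<j$, all colors of the unit of $q_j$ lie in $C(q_i)$. The sets of colors provided by Claim~\ref{cl:unit} are therefore pairwise disjoint, a contradiction. Thus $\chi_p(G)>\varepsilon pb^{t-2}$.
\end{proof}

\end{document}
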